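\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Second-order expansion of characters]%
{Asymptotics of characters of symmetric groups: an elementary proof
of the second-order expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NC}{NC}

\begin{document}

\begin{abstract}
The normalized sum of all $k$-cycles in the symmetric group $S_q$ is a
universal polynomial in the free cumulants of the Jucys--Murphy
element, the Kerov polynomial. Its second homogeneous term was
conjectured by Biane and established by \'Sniady. The shortest proofs
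known so far start from a residue formula which they import from the
character theory of Frobenius. We give a proof which starts from the
definitions and uses only multiplication of permutations and formal
power series. The residue formula is checked by adding one point to
the permuted set, and the theorem is read off from two terms of an even
Taylor series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters of large symmetric groups and free cumulants}

When a Young diagram with $q$ boxes is large, the corresponding
character of $S_q$ is best described through the shape of the diagram.
Kerov \cite{Kerov} encoded this shape in a probability measure, the
transition measure. Biane \cite{Biane98} showed that its free cumulants
$R_2,R_3,\dots$ govern the asymptotics of characters. In fact the
normalized character $\Sigma_k$ of a $k$-cycle is a polynomial in the
free cumulants, the same for all diagrams \cite{Biane03}. For example,
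\[
\Sigma_3=R_4+R_2,\qquad \Sigma_5=R_6+15R_4+5R_2^2+8R_2 .
\]
For diagrams with $O(\sqrt q)$ rows and columns, $R_s$ is
$O(q^{s/2})$. One therefore sets $\deg R_s=s$, and the homogeneous
parts of these \emph{Kerov polynomials} become the consecutive terms of
an asymptotic expansion.

\subsection{The main result: the first two terms of Kerov polynomials}

As in \cite{Sniady}, we regard $\Sigma_k$ and $R_s$ as central elements
of the group algebra $\C(S_q)$; the definitions are in
Section~\ref{sec:prelim}. For $m\geq 0$ put
\begin{equation}\label{eq:C}
C_m=\sum_{\substack{m_2,m_3,\dots\geq 0\\ 2m_2+3m_3+\cdots=m}}
\binom{m_2+m_3+\cdots}{m_2,m_3,\dots}
\prod_{s\geq 2}\big((s-1)R_s\big)^{m_s}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $k\geq 1$ there is a polynomial $K_k$ such that
$\Sigma_k=K_k(R_2,\dots,R_{k+1})$ in $\C(S_q)$ for all $q$. Only the
degrees $k+1,k-1,k-3,\dots$ occur in it, and
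\begin{equation}\label{eq:main}
K_k=R_{k+1}+\frac14\binom{k+1}{3}C_{k-1}
+(\text{terms of degree at most }k-3).
\end{equation}
\end{theorem}

Formula \eqref{eq:main} was conjectured by Biane \cite{Biane03}. With
$k=n-1$ it is Theorem~4.14 of \'Sniady \cite{Sniady}, who states it in
the algebra of partial permutations. That form follows at once, see
Proposition~\ref{prop:partial}.

\subsection{Earlier proofs}

\'Sniady builds a calculus of set partitions, attaches a surface to
each partition, and then classifies and counts the relevant partitions
of genus one. We neither use nor reprove this calculus.

Goulden and Rattan \cite{GR} obtained all terms of $K_k$ by Lagrange
inversion, and Biane \cite{Biane06} shortened their computation by a
change of variables. To our knowledge this is the simplest existing
route to \eqref{eq:main}. Both papers take as given the identity
\begin{equation}\label{eq:frob}
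\Sigma_k=-\frac1k\,[z^{-1}]\ H(z)H(z+1)\cdots H(z+k-1),
\end{equation}
up to a shift of $z$, where $1/H$ is the Cauchy transform of the
transition measure. It comes from \cite[Section~5]{Biane03}, where it
is credited to Okounkov. It rests on Frobenius' formula for the
irreducible characters and on the description of the transition measure
by the corners of the diagram. To connect that description with the
moments of the Jucys--Murphy element one also needs the branching rule
and the spectrum of this element. The combinatorial descriptions of all
coefficients of $K_k$ in \cite{Feray09,DFS} take considerably more
work.

\subsection{The method}

We remove the representation theory altogether. A central element $f$
of $\C(S_{q+1})$ is determined by two elements of $\C(S_q)$, the
conditional expectations of $f$ and of $Jf$, where $J$ is the
Jucys--Murphy element. For the right-hand side of \eqref{eq:frob} both
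expectations are given by a telescoping product, so \eqref{eq:frob}
follows by induction on $q$.

We then centre the shifts in \eqref{eq:frob} at zero. This makes the
odd terms of the Taylor expansion vanish and produces the factor
$\frac14\binom{k+1}{3}$ as half the sum of the squared shifts. No
outside result is used in the proof, not even the existence of Kerov
polynomials.

\subsection{Overview of the article}

Section~\ref{sec:prelim} contains the definitions. We prove
\eqref{eq:frob} in Section~\ref{sec:residue} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. The proofs of two
short lemmas are deferred to Section~\ref{sec:technical}, which also
treats partial permutations. Section~\ref{sec:final} records which
ideas come from earlier work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric group}

Let $q\geq 0$ and write $\ast=q+1$. Permutations are composed from
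right to left, and $S_q$ is the stabilizer of $\ast$ in $S_{q+1}$. A
superscript $(q)$ shows the dependence on $q$ when this is needed.

\subsubsection{Conjugacy class indicators}
For $k\geq 1$ let
\[
\Sigma_k=\sum (a_1,\dots,a_k)\in\C(S_q),
\]
the sum of cycles over all $k$-tuples of distinct elements of
$\{1,\dots,q\}$. Thus $\Sigma_1=q$, and $\Sigma_k=0$ for $k>q$.

\subsubsection{Jucys--Murphy element}
Let $J=\sum_{a\leq q}(a,\ast)$. It commutes with $\C(S_q)$. Let
$\E:\C(S_{q+1})\to\C(S_q)$ be the linear map which fixes the elements
of $S_q$ and kills all other permutations. We have
$\E(xyx')=x\,\E(y)\,x'$ for $x,x'\in\C(S_q)$. Hence the \emph{moments}
\[
M_n=\E(J^n)
\]
are central in $\C(S_q)$. Note that $M_0=1$, $M_1=0$ and $M_2=q$.

For $\tau\in S_q$, the product $(a,\ast)\tau$ is $\tau$ with $\ast$
inserted into the cycle of $a$, just before $a$. Conversely, if
$\sigma(\ast)\neq\ast$, then $(a,\ast)\sigma$ lies in $S_q$ only for
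$a=\sigma(\ast)$, and so
\begin{equation}\label{eq:erase}
\E(J\sigma)=(\sigma\text{ with $\ast$ erased from its cycle}).
\end{equation}

\subsubsection{Young diagrams}
In the irreducible representation indexed by $\lambda\vdash q$, the
element $\Sigma_k$ acts as the normalized character of a $k$-cycle. The
element $M_n$ acts as the $n$-th moment of the transition measure of
$\lambda$; this is the definition of that measure used in
\cite{Sniady}. So Theorem~\ref{thm:main} is also a statement about
characters. Young diagrams play no role in its proof.

\subsection{Series and residues}

All series are formal Laurent series in $z^{-1}$. We put
\[
G(z)=\E\Big(\frac1{z-J}\Big)=\sum_{n\geq0}M_nz^{-n-1},\qquad
H(z)=\frac1{G(z)}=z-M_2z^{-1}+\cdots .
\]
Let $\Res f$ be the coefficient of $z^{-1}$ in $f$. Derivatives have
zero residue. Therefore we may integrate by parts, and for any scalar
$c$ and any integer $m$
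\begin{equation}\label{eq:rules}
\Res f(z+c)=\Res f(z),\qquad \Res H^mH'=\delta_{m,-1}.
\end{equation}
The first rule follows from Taylor's formula. The second holds because
$H^mH'$ is a derivative for $m\neq-1$, while $H'/H=z^{-1}+\cdots$.

\subsection{Free cumulants}

Following Speicher \cite{Speicher}, the free cumulants are defined
recursively by
\[
M_n=\sum_{\rho\in\NC(n)}\ \prod_{B\in\rho}R_{|B|},
\]
where $\NC(n)$ is the set of non-crossing partitions of
$\{1,\dots,n\}$. Then $R_1=0$, and
$\Q[M_2,M_3,\dots]=\Q[R_2,R_3,\dots]$ as graded rings, with
$\deg M_n=\deg R_n=n$. If the block containing $1$ has $s$ elements,
each of the $s$ gaps following them carries an arbitrary non-crossing
partition. This gives $zG=1+\sum_sR_sG^s$, that is,
\begin{equation}\label{eq:R}
z=H+\sum_{s\geq2}R_sH^{1-s}.
\end{equation}

\section{The first step: conjugacy class indicators as residues}
\label{sec:residue}

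\subsection{Adding one point}

The passage from $S_q$ to $S_{q+1}$ is controlled by two lemmas, proved
in Section~\ref{sec:technical}. In both of them $J$ and $\E$ refer to
the pair $S_q\subset S_{q+1}$.

\begin{lemma}\label{lem:slide}
$H^{(q+1)}(z)=H^{(q)}(z)\,\big(1-(z-J)^{-2}\big)$.
\end{lemma}

\begin{lemma}\label{lem:unique}
If $f$ is central in $\C(S_{q+1})$ and $\E(f)=\E(Jf)=0$, then $f=0$.
\end{lemma}

\subsection{The residue formula}

Put
\[
F_k(z)=H(z)H(z+1)\cdots H(z+k-1),\qquad T_k=-\frac1k\Res F_k .
\]

\begin{proposition}\label{prop:residue}
For all $k\geq1$ and $q\geq0$ we have $\Sigma_k=T_k$ in $\C(S_q)$.
\end{proposition}

\begin{proof}
For $k=1$ both sides equal $q$. For $q=0$ both sides vanish, since
$H(z)=z$. Assume the statement for $q$ and all $k$, and fix $k\geq2$.
Symbols without a superscript refer to $q$. The coefficients of all
series below commute with one another.

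Write $x=z-J$. By Lemma~\ref{lem:slide},
\begin{align*}
\frac{F_k^{(q+1)}(z)}{F_k(z)}
&=\prod_{j=0}^{k-1}\frac{(x+j-1)(x+j+1)}{(x+j)^2}
=\frac{(x-1)(x+k)}{x(x+k-1)}\\
&=1-\frac{k}{k-1}\Big(\frac1x-\frac1{x+k-1}\Big).
\end{align*}
Hence the increment $D=T_k^{(q+1)}-T_k$ is
\[
D=\frac1{k-1}\Res F_k(z)\Big(\frac1{z-J}-\frac1{z+k-1-J}\Big).
\]
Applying $\E$ turns the two fractions into $G(z)$ and $G(z+k-1)$, which
cancel the first and the last factor of $F_k(z)$ respectively. To treat
$JD$ we use $\E\big(J/(z-J)\big)=zG(z)-1$ in the same way; the two
terms $-1$ cancel. Since residues are invariant under shifts,
\begin{align*}
\E(D)&=\frac1{k-1}\Res\big(F_{k-1}(z+1)-F_{k-1}(z)\big)=0,\\
\E(JD)&=\frac1{k-1}\Res\big(zF_{k-1}(z+1)-(z+k-1)F_{k-1}(z)\big)\\
&=-\frac{k}{k-1}\Res F_{k-1}=k\,T_{k-1}.
\end{align*}

The corresponding increment of $\Sigma_k$ is
\[
\Delta=\Sigma_k^{(q+1)}-\Sigma_k=k\sum(\ast,a_1,\dots,a_{k-1}),
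\]
summed over distinct $a_1,\dots,a_{k-1}\leq q$. Clearly
$\E(\Delta)=0$, and \eqref{eq:erase} gives
$\E(J\Delta)=k\,\Sigma_{k-1}$. By the inductive hypothesis the central
element $T_k^{(q+1)}-\Sigma_k^{(q+1)}$ equals $D-\Delta$ and satisfies
the assumptions of Lemma~\ref{lem:unique}. So it is zero.
\end{proof}

\section{The main result: the second-order expansion}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Treat $M_2,M_3,\dots$ as indeterminates and define
\[
\Phi(\varepsilon)=-\frac1k\Res\prod_cH(z+\varepsilon c),\qquad
c=-\frac{k-1}2,\ -\frac{k-3}2,\ \dots,\ \frac{k-1}2 .
\]
If $z$ and $\varepsilon$ have degree $1$, each factor is homogeneous of
degree $1$. So $\Phi$ is a polynomial in $\varepsilon$ whose
coefficient of $\varepsilon^r$ is homogeneous of degree $k+1-r$ in the
free cumulants. It is even, because the set of shifts is symmetric. By
Proposition~\ref{prop:residue} and a shift of $z$, the polynomial
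$K_k=\Phi(1)$ evaluates to $\Sigma_k$ for every $q$. It remains to find
the coefficients of $\varepsilon^0$ and $\varepsilon^2$.

Put $b=\frac12\sum_cc^2=\frac{k^3-k}{24}=\frac14\binom{k+1}3$. As
$\sum_c c=0$, we have $\sum_{c<c'}cc'=-b$, so Taylor's formula gives
\[
\prod_cH(z+\varepsilon c)
=H^k+\varepsilon^2b\,\big(H^{k-1}H''-H^{k-2}(H')^2\big)
+O(\varepsilon^4).
\]
Integrating $H^k$ and $H^{k-1}H''$ by parts, we get
\begin{equation}\label{eq:Phi}
\Phi(\varepsilon)=\Res\big(zH^{k-1}H'\big)
+\varepsilon^2b\,\Res\big(H^{k-2}(H')^2\big)+O(\varepsilon^4).
\end{equation}
Now \eqref{eq:R} and its derivative express $z$ and $H'$ in powers of
$H$:
\[
z=H+\sum_{s\geq2}R_sH^{1-s},\qquad
H'=\frac1{1-\sum_{s\geq2}(s-1)R_sH^{-s}}=\sum_{m\geq0}C_mH^{-m}.
\]
Substitute the first expression for $z$ in the first residue of
\eqref{eq:Phi}, and the second for one factor $H'$ in the second
residue. Since $\Res H^mH'=\delta_{m,-1}$, the two residues are
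$R_{k+1}$ and $C_{k-1}$. This is \eqref{eq:main}.
\end{proof}

\section{Proofs of technical results}\label{sec:technical}

\subsection{The change of the series \texorpdfstring{$H$}{H}}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
Let $t$ be the transposition $(q+1,q+2)$. The next Jucys--Murphy
element is $Y=tJt+t$, and it commutes with $J$. Put $u=(z-J)^{-1}$ and
$v=(z-Y)^{-1}$. Multiplying $(z-Y)t=t(z-J)-1$ by $v$ on the left and by
$u$ on the right gives $vt=tu+uv$. Using this twice,
\[
v=(vt)t=tut+u(vt)=tut+utu+u^2v .
\]
Apply $\E^{(q+1)}:\C(S_{q+2})\to\C(S_{q+1})$. It sends $v$ to
$G^{(q+1)}$, it sends $u^2v$ to $u^2G^{(q+1)}$, and it kills $utu$. For
$\sigma\in S_{q+1}$, the permutation $t\sigma t$ fixes $q+2$ exactly
when $\sigma\in S_q$, and then it equals $\sigma$. So $tut$ is sent to
$G^{(q)}$. Thus $(1-u^2)\,G^{(q+1)}=G^{(q)}$, as required.
\end{proof}

\subsection{Two expectations determine a central element}

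\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Write $f=\sum_\sigma f(\sigma)\sigma$. We show by induction on $m$ that
$f(\sigma)=0$ whenever $\sigma$ has a cycle of length $m$. Since $f$ is
central, we may assume that this cycle contains $\ast$. The case $m=1$
is the assumption $\E(f)=0$.

Let $m\geq2$. Erasing $\ast$ from $\sigma$ gives some $\tau\in S_q$, in
which our cycle has become a cycle $\gamma$ of length $m-1$. The
coefficient of $\tau$ in $\E(Jf)$ is
\[
0=\sum_{a\leq q}f\big((a,\ast)\tau\big).
\]
If $a\notin\gamma$, then $\gamma$ is still a cycle of $(a,\ast)\tau$,
and the term vanishes by induction. If $a\in\gamma$, then
$(a,\ast)\tau$ is conjugate to $\sigma$. Hence $(m-1)f(\sigma)=0$.
\end{proof}

\subsection{Partial permutations}

Theorem~\ref{thm:main} is now proved. This subsection only transfers it
to the setting of \cite{Sniady}.

A \emph{partial permutation} \cite{IK} is a pair $(d,w)$, where the
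support $d$ is a finite set of positive integers and $w$ is a
permutation of $d$. The product is
$(d_1,w_1)(d_2,w_2)=(d_1\cup d_2,w_1w_2)$. Let $\mathfrak A$ be the
algebra of those possibly infinite linear combinations of partial
permutations which are invariant under relabelling of the integers.

Let $\Sigma_{k_1,\dots,k_l}\in\mathfrak A$ be the sum of the products
of $l$ disjoint cycles of lengths $k_1,\dots,k_l$, over all fillings
with distinct entries; the support of a term is the set of its entries.
Let $M_n\in\mathfrak A$ be the sum of all products
$(a_1,\ast)\cdots(a_n,\ast)$ which fix $\ast$, each with support
$\{a_1,\dots,a_n\}$; here $\ast$ is an extra symbol. Discarding the
terms with $d\not\subseteq\{1,\dots,q\}$ and then forgetting the
supports is a homomorphism from $\mathfrak A$ to the centre of
$\C(S_q)$. It sends $\Sigma_k$ and $M_n$ to the elements of
Section~\ref{sec:prelim}.

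\begin{proposition}\label{prop:partial}
\leavevmode
\begin{enumerate}
\item[(a)] The algebra $\mathfrak A$ is commutative, and
$\Sigma_k=K_k(R_2,\dots,R_{k+1})$ holds in it.
\item[(b)] The elements $R_2,R_3,\ldots\in\mathfrak A$ are
algebraically independent. Hence $K_k$ is unique and the degree is well
defined.
\item[(c)] The remainder in \eqref{eq:main} is a linear combination of
elements $\Sigma_{k_1,\dots,k_l}$ with $\sum_i(k_i+1)\leq k-3$.
\end{enumerate}
\end{proposition}

Part (c) says that \eqref{eq:main} also holds when the degree is
measured by the filtration of \cite{IO,Sniady}.

\begin{proof}
(a) It suffices to show that a nonzero $x\in\mathfrak A$ has a nonzero
image in some $\C(S_q)$. Choose a term $(d,w)$ of $x$ with $q=|d|$
minimal. By invariance we may take $d=\{1,\dots,q\}$. All terms which
are not discarded then have support $d$, so $w$ keeps its coefficient.

(b) The terms of largest support in $\Sigma_{k_1}\cdots\Sigma_{k_l}$
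add up to $\Sigma_{k_1,\dots,k_l}$, and different multisets
$\{k_1,\dots,k_l\}$ give linearly independent elements. So
$\Sigma_1,\Sigma_2,\dots$ are algebraically independent. By
\eqref{eq:main} they are obtained from $R_2,R_3,\dots$ by a
unitriangular substitution.

(c) A monomial of degree $n$ in the moments is an invariant sum of
terms $(d,w)$, where $w=(a_1,\ast)\cdots(a_n,\ast)$ fixes $\ast$ and
$d=\{a_1,\dots,a_n\}$. Build this product one factor at a time,
starting from the $|d|+1$ fixed points of $d\cup\{\ast\}$. Each of the
$|d|$ first appearances of a letter merges two cycles. Each of the
other $n-|d|$ factors increases the number of cycles by at most one.
Hence $w$ has at most $n-|d|$ cycles on $d$. If their lengths are
$k_1,\dots,k_l$, this says that $\sum_i(k_i+1)\leq n$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Connection with the work of Biane, Goulden and Rattan}

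Proposition~\ref{prop:residue} is the known formula \eqref{eq:frob}.
What we contribute is its inductive proof in the group algebra, which
we have not seen elsewhere. The generating series of the $C_m$ and the
idea of a Taylor expansion of \eqref{eq:frob} are from \cite{GR}.
Evaluating the residues with $H$ as the new variable is the idea of
\cite{Biane06}. Those papers use the shifts $0,-1,\dots,-(k-1)$, for
which the vanishing of the odd terms is not visible. Symmetric
half-integer shifts are a familiar device in this subject, see
\cite{IO}.

\subsection{Connection with the work of Lassalle}

The two quantities $\E(f)$ and $\E(Jf)$ are the group algebra form of a
pair of linear equations which Lassalle derived from the Pieri rule. He
used them to compute characters \cite{Lassalle08} and Jack analogues of
Kerov polynomials \cite{Lassalle09}. Lemma~\ref{lem:unique} is a
counterpart of his uniqueness theorem \cite[Section~3.2]{Lassalle09},
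which is proved by induction on Young diagrams. F\'eray \cite{Feray12}
earlier proved related recursions of Lassalle by inserting the last
point into the cycles of a permutation.

\subsection{Connection with the Heisenberg category}

Lemma~\ref{lem:slide} is also known. On an irreducible representation
it describes how the Cauchy transform of Kerov's measure \cite{Kerov}
changes when a box is added. In Khovanov's Heisenberg category
\cite{Khovanov} it is the bubble slide relation; see \cite{BSW} for the
form with generating series, and \cite{KLM} for the link with moments.
The proof above is the usual computation with the relation $Yt=tJ+1$.

\end{document}
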